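\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\h}{\lie h}
\newcommand{\m}{\lie m}
\newcommand{\p}{\lie p}
\newcommand{\s}{\lie s}
\newcommand{\uu}{\lie u}
\newcommand{\so}{\lie{so}}
\newcommand{\Sl}{\lie{sl}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}

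\title{Killing spinors on homogeneous spaces of unimodular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify pseudo-Riemannian homogeneous spaces $G/H$ with an invariant non-parallel Killing spinor, for $G$ unimodular and $H$ reductive in $G$, in every signature and every dimension other than $6$ and $7$. Each of them is determined by a parabolic subalgebra of a semisimple Lie algebra. The metric is Sasaki-Einstein, para-Sasaki-Einstein, or an explicit null deformation of the latter. In particular, a unimodular Lie group with a left-invariant non-parallel Killing spinor has dimension $3$, $6$ or $7$. The null deformations yield closed non-Einstein manifolds with a Killing spinor in every odd dimension $\geq3$.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C27; \emph{Secondary} 53C25, 53C30, 53C50, 53C29.}
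\footnotetext{\emph{Keywords}: Killing spinor, homogeneous space, indefinite metric, metric cone, parabolic subalgebra.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

Let $(M,g)$ be a pseudo-Riemannian spin manifold of dimension $n$. A non-zero spinor $\psi$ is called Killing if
\[\nabla_X\psi=\lambda X\cdot\psi\]
for all tangent vectors $X$ and a fixed real or imaginary constant $\lambda$. We are concerned with the non-parallel case $\lambda\neq0$.

In Riemannian signature, complete manifolds with such a spinor were described by B\"ar~\cite{Bar} and Baum~\cite{Baum}. For real $\lambda$, the universal cover is a round sphere, a Sasaki-Einstein manifold, a nearly K\"ahler $6$-manifold or a nearly parallel $\mathrm G_2$-manifold. The homogeneous members of the last three classes are known by \cite{BoyerGalicki}, \cite{Butruille} and \cite{FKMS}.

The indefinite case is harder, because the holonomy of the metric cone may preserve a null subspace. Berger's list is then unavailable, and the metric need not be Einstein. There are structure results in Lorentzian signature \cite{Bohle,Leitner}, for decomposable cones \cite{ACGL,MatveevMounoud}, and for cones with a parallel null line or plane \cite{ACL}. Homogeneous examples have been obtained from compact ones by duality \cite{Kath} and on solvable groups \cite{CRSsolv}; an algorithm that computes the Killing spinors of a given homogeneous space appears in \cite{Lischewski}.

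Conti, Rossi and Segnan Dalmasso \cite{CRS} studied left-invariant Killing spinors on unimodular Lie groups, as part of their classification of harmful structures. They found that non-parallel ones occur in dimension $3$ only on simple groups, and do not occur in dimension $4$ when the signature is definite or Lorentzian. Their proofs use normal forms of spinors, which are specific to low dimensions.

\smallskip
This paper treats all dimensions and signatures at once, and replaces the group by a homogeneous space $G/H$, with $G$ unimodular and $H$ reductive in $G$. We associate to a parabolic subalgebra of a semisimple Lie algebra an explicit family of homogeneous metrics, which we call \emph{flag models}. Each is Sasaki-Einstein, para-Sasaki-Einstein, or obtained from a para-Sasaki-Einstein metric by adding an invariant null tensor. Our main result is that \emph{for $n\neq6,7$, the space $G/H$ has an invariant non-parallel Killing spinor if and only if it is a flag model, up to scale} (Proposition~\ref{prop:existence}, Theorem~\ref{thm:main}). If the spinor is not assumed to be invariant, the only further possibilities are constant curvature and a cone of hyperk\"ahler type.

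Consequently, a unimodular Lie group with a left-invariant non-parallel Killing spinor has dimension $3$, $6$ or $7$ (Corollary~\ref{cor:groups}). The null deformations also give non-Einstein metrics with a Killing spinor on the unit tangent bundle of any closed oriented hyperbolic manifold (Example~\ref{ex:hyperbolic}). For $n=3$ they have to be added to the list in \cite{CRS} (Remark~\ref{rem:correction}).

Neither hypothesis on $G/H$ can be dropped (Remark~\ref{rem:sharp}). In the remaining cases, namely the exceptional geometries in dimensions $6$ and $7$ and hyperk\"ahler cones without an invariant spinor, we determine the type of geometry but do not classify the spaces.

The key step is a trace identity. A parallel null distribution of rank $k$ on the cone determines a polynomial of degree less than $k$, and unimodularity forces this polynomial to be $(1+2u)^{(n-1)/2}$. Thus $k$ is maximal, and as a by-product $M$ has an invariant contact form. The use of a polynomial Jacobian is modelled on \cite{Milnor,BLR}. The spinor then allows us to choose the contact form so that it vanishes on an abelian ideal, which gives semisimplicity; this is in the spirit of Hano's theorem on K\"ahler homogeneous spaces \cite{Hano}. The metric is finally recovered from a Lie algebra cocycle.

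The material is arranged as follows. Section~\ref{sec:setup} reduces the problem to linear algebra. In Section~\ref{sec:models} we construct the flag models and state the classification. Section~\ref{sec:null} contains the trace identity, and Section~\ref{sec:stabilizer} studies the stabilizer of the spinor. The classification is proved in Section~\ref{sec:proof} and applied to Lie groups in Section~\ref{sec:groups}.

\section{Killing spinors on homogeneous spaces}\label{sec:setup}
In this section we fix the notation and express the Killing equation in terms of the cone.

Let $M=G/H$ have dimension $n\geq2$ and carry an invariant metric $g$. We take $G$ simply connected and $H$ connected. We write $\g,\h$ for the \emph{complexified} Lie algebras and $\sigma$ for complex conjugation, and assume that $\h$ contains no non-zero ideal of $\g$.

We will say that $M$ is \emph{admissible} if $\g$ is unimodular and $\h$ is reductive in $\g$, i.e. $\g$ is a completely reducible $\h$-module. The second condition holds when the isotropy is trivial, compact or semisimple. It is inherited by ideals of $\h$, and it implies that central elements of $\h$ act semisimply on $\g$.

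Denote by $x_o$ the class of $x\in\g$ in $\m=\g/\h$, and regard $g$ as a bilinear form on $\g$ with kernel $\h$. The Levi-Civita connection corresponds to the Nomizu map $\Lambda_0\colon\g\to\so(\m)$,
\begin{equation}\label{eqn:koszul}
2g(\Lambda_0(x)y_o,z_o)=g([x,y],z)-g([y,z],x)+g([z,x],y)
\end{equation}
(see \cite[Chapter X]{KN}). On an admissible space, \emph{invariant vector fields are divergence-free}. Indeed, such a field is represented by some $y\in\g$ with $[\h,y]=0$, and its divergence is $\Tr\Lambda_0(y)-\Tr\ad y=0$.

Consider the cone $(\R_+\times M,dr^2+r^2g)$. Its complexified tangent space at the base point is $V=\m\oplus\C e$, where $e=\partial_r$; we denote the scalar product by $\ip{\,,}$. Along $r=1$, the connection of the cone is described by $\Lambda\colon\g\to\so(V)$,
\[\Lambda(x)e=x_o,\qquad \Lambda(x)y_o=\Lambda_0(x)y_o-g(x,y)e.\]
If $R$ is the curvature of the cone, we have
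\begin{equation}\label{eqn:structure}
\Lambda(x)y_o-\Lambda(y)x_o=[x,y]_o,\qquad R(x_o,y_o)=[\Lambda(x),\Lambda(y)]-\Lambda([x,y]).
\end{equation}
A subspace of $V$ will be called \emph{parallel} if it is preserved by $\Lambda(\g)$; it then extends to a parallel, $G$-invariant complex distribution on the cone. By \emph{null} we mean totally isotropic.

Multiplying $g$ by a non-zero real constant, possibly negative, we can assume that a given non-parallel Killing spinor has $\lambda=\pm\frac12$. It then corresponds to a parallel spinor on the cone (see \cite{Bar,Bohle}). Evaluation at the base point identifies a $G$-invariant space of such spinors with a subspace $W$ of the spinor module of $V$. This subspace is preserved by $\Lambda(\g)$ and annihilated by the holonomy algebra, and the Ricci operator of the cone satisfies
\begin{equation}\label{eqn:ricci}
\Ric(v)\cdot W=0,\qquad v\in V.
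\end{equation}
The cone is Ricci-flat precisely when $g$ is Einstein with constant $n-1$, and flat precisely when $g$ has constant curvature $1$.

\section{Flag models}\label{sec:models}
In this section we construct the spaces that appear in the classification, and state the main theorem.

Let $\g$ be semisimple with Killing form $\kappa$, and let $\p=\lie l\oplus\uu$ be a parabolic subalgebra containing no simple ideal of $\g$. Write $\g=\uu^-\oplus\lie l\oplus\uu$, fix a Cartan subalgebra $\lie t\subset\lie l$ and set $k=1+\dim\uu$. Define $\beta\in\g^*$ by
\begin{equation}\label{eqn:beta}
\beta(x)=\frac1k\Tr(\ad x|_\uu)\quad\text{for }x\in\p,\qquad \beta(\uu^-)=0.
\end{equation}
As a weight, $\beta$ is orthogonal to the roots of $\lie l$ and has positive scalar product with the roots of $\uu$. Let $\xi\in\lie t$ be the multiple of its $\kappa$-dual such that $\beta(\xi)=1$. Then $\lie l$ is the centralizer of $\xi$, and $\uu$ is the sum of the positive eigenspaces of $\ad\xi$.

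Set $\h=\lie l\cap\ker\beta$. There is a unique symmetric form $g_0$ on $\g$ that vanishes on $\uu^-\times\uu^-$ and satisfies
\begin{equation}\label{eqn:g0}
g_0(x,y)=-\beta(x)\beta(y)-\tfrac12\beta([x,y]),\qquad x\in\p,\ y\in\g.
\end{equation}
It is $\lie l$-invariant and has kernel $\h$. Suppose now that $\sigma(\lie l)=\lie l$, and that either $\sigma(\uu)=\uu$ (the \emph{hyperbolic} case) or $\sigma(\uu)=\uu^-$ (the \emph{elliptic} case). Then $\h$ and $g_0$ are real. A \emph{flag model} is the resulting space $G/H$, of dimension $2k-1$, with a metric
\[g=g_0+h,\]
where $h$ is any real, $\h$-invariant symmetric form on $\g$ such that $h(\p,\g)=0$. In the elliptic case $h$ is necessarily zero, as $\p+\sigma(\p)=\g$. In the hyperbolic case the signature is $(k-1,k)$.

The next computation will serve both for existence and for the classification, so we allow an extra term in the metric and impose no reality condition.

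\begin{lemma}\label{lemma:model}
Let $g=g_0+\beta\otimes\eta+\eta\otimes\beta+h$, where $h$ and $\eta\in\g^*$ are $\h$-invariant and $h(\p,\g)=0$. Assume that either $\eta=0$, or $2\beta$ is a root and $\eta$ is $\kappa$-dual to a corresponding root vector. Set
\[c(x)=x_o-\beta(x)e,\qquad N=c(\p).\]
Then $N$ is null of dimension $k$, and:
\begin{enumerate}
\item if $\eta=0$, then $N$ is parallel;
\item if $N$ is parallel and $y\in\uu^-$ is a root vector commuting with $\h$, then $\Tr_N\Lambda(y)=k\,\eta(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $N$ is null because $g=-\beta\otimes\beta$ on $\p\times\p$; hence $N=N^\perp$. Suppose $\eta=0$. For $x,x'\in\p$ and $y\in\g$, equations \eqref{eqn:koszul}, \eqref{eqn:g0} and the Jacobi identity give
\[2g(\Lambda_0(y)x_o,x'_o)=\beta(x')\beta([x,y])-\beta(x)\beta([x',y]).\]
Therefore
\[\ip{\Lambda(y)c(x),c(x')}=g(\Lambda_0(y)x_o,x'_o)+\beta(x')g(x,y)-\beta(x)g(x',y)=0,\]
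proving the first item.

For the second, choose a basis of $\uu$ of root vectors $x_i\in\g_{\alpha_i}$. Take $z_i\in\g_{-\alpha_i}$ with $g(x_i,z_i)=1$, and set $y_i=z_i+\eta(z_i)\xi$, so that $g(\lie l,y_i)=0$. The basis $\{(x_i)_o,c(\xi)\}$ of $N$ is dual to $\{(y_i)_o,-e\}$, whence
\begin{equation}\label{eqn:trace}
2\Tr_N\Lambda(y)=\sum_i\bigl(g([y,x_i],y_i)-g([x_i,y_i],y)+g([y_i,y],x_i)\bigr)+2\eta(y).
\end{equation}
Let $-\theta$ be the root of $y$. It vanishes on $\lie t\cap\h$, so $\theta$ is a positive multiple of $\beta$; if $\eta\neq0$, then $\theta=2\beta$.

The term $g([y,x_i],y_i)$ vanishes unless $[y,x_i]$ is a non-zero element of $\uu^-$. This requires $\alpha_i(\theta^\vee)=1$, and the term is then $h([y,x_i],z_i)$. For all these indices $\alpha_i(\xi)$ has the same value, so the $z_i$ are $\kappa$-dual to the $x_i$ up to a common factor. Hence the corresponding sum $\sum[y,x_i]\otimes z_i$ is skew-symmetric, and its contraction with $h$ is zero.

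Since $\beta([x_i,z_i])=-2$, the second terms in \eqref{eqn:trace} add up to $2(k-1)\eta(y)+2\eta(y)$. The third terms add up to $-2\eta(y)$. The total is $2k\,\eta(y)$.
\end{proof}

\begin{proposition}\label{prop:existence}
Every flag model has an invariant Killing spinor with $\lambda=\pm\frac12$. The metric $g_0$ is Sasaki-Einstein in the elliptic case and para-Sasaki-Einstein in the hyperbolic case.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:model}, $N$ is parallel. For $x\in\p$ and $y\in\g$, \eqref{eqn:structure} gives $\Lambda(x)y_o\equiv[x,y]_o+\beta(x)y_o$ modulo $N$. Thus the trace of $\Lambda(x)$ on $V/N\cong N^*$ is $-\Tr(\ad x|_\uu)+k\beta(x)=0$.

The $\h$-invariant form $\Tr_N\Lambda$ is therefore determined by its values on the $\h$-fixed part of $\uu^-$, which is spanned by root vectors. By Lemma~\ref{lemma:model}, it vanishes. It follows that $\Lambda(\g)$ annihilates the pure spinor defined by $N$, which is the required Killing spinor.

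Replacing $\p$ with the opposite parabolic subalgebra changes the sign of $\beta$ and leaves $g_0$ unchanged. So for $h=0$ there is a second parallel null subspace $N'$, complementary to $N$, whose pure spinor is also parallel. By \eqref{eqn:ricci}, $\Ric$ takes values in $N\cap N'=0$. The splitting $V=N\oplus N'$ is a pseudo-K\"ahler structure if $\sigma$ interchanges the summands, and a para-K\"ahler structure if it preserves them.
\end{proof}

The classification can now be stated.

\begin{theorem}\label{thm:main}
Let $(G/H,g)$ be an admissible homogeneous space of dimension $n$ and arbitrary signature with a non-parallel Killing spinor. After multiplying $g$ by a non-zero real constant, one of the following holds:
\begin{enumerate}
\item $[G,G]$ is semisimple and transitive, and the space is a flag model of $[G,G]$;
\item $g$ is Einstein, $n=6$ or $n=7$, and the complexified holonomy algebra of the cone is contained in $\g_2$ or $\lie{spin}(7)$ respectively;
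\item $g$ is Einstein, $n=4m-1$, and the complexified holonomy algebra of the cone is contained in $\lie{sp}(2m,\C)$;
\item $g$ has constant curvature.
\end{enumerate}
If the spinor is $G$-invariant, or merely spans a $G$-invariant line, then 1 or 2 holds.
\end{theorem}

The proof occupies the next three sections, where $M$ is assumed to be admissible.

\section{Parallel null subspaces}\label{sec:null}
In this section we show that a parallel null subspace has maximal dimension and induces a contact form. No spinor is needed.

\begin{proposition}\label{prop:half}
Let $N\subset V$ be a parallel null subspace of dimension $k>0$, and let $D=N\cap\m$. Then:
\begin{enumerate}
\item there is an $\h$-invariant $\zeta\in N$ with $\ip{\zeta,e}=1$;
\item $n=2k-1$;
\item for every such $\zeta$, the map $P(x_o)=\Lambda(x)\zeta$ restricts to an automorphism of $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
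If $N$ were orthogonal to $e$, it would also be orthogonal to $\Lambda(\g)e=\m$, which is absurd. So $\ip{\cdot,e}$ is a non-zero $\h$-invariant form on $N$, and $\zeta$ exists by complete reducibility.

Extend $N$ and $\zeta$ to the cone by $G$-invariance and parallel transport along the rays. For $X,Y\in N$ we have
\begin{equation}\label{eqn:flat}
\ip{R(X,Y)Z,Z'}=\ip{R(Z,Z')X,Y}=0.
\end{equation}
Hence the endomorphism $S=\nabla\zeta|_N$ of $N$ satisfies $(\nabla_XS)Y=(\nabla_YS)X$ for $X,Y\in N$. The same is true of $A=1+tS$, for any constant $t$. Where $A$ is invertible, its adjugate satisfies
\[(\nabla_X\adj A)\zeta=(\det A)\bigl(\Tr(A^{-1}\nabla_XA)Y-A^{-1}(\nabla_XA)Y\bigr),\qquad Y=A^{-1}\zeta.\]
By the above symmetry, this has zero trace as a function of $X\in N$. The covariant derivative of a section of $N$ takes values in $N$, so its divergence can be computed as a trace over $N$. We obtain the identity of polynomials in $t$
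\begin{equation}\label{eqn:piola}
\dive\bigl((\adj A)\zeta\bigr)=\Tr\bigl((\adj A)S\bigr)=\frac{\partial}{\partial t}\det A.
\end{equation}

We now evaluate both sides. Since $\ip{\zeta,e}=1$ and $N$ is null, for $X\in N$ we have
\[\ip{SX,e}=-\ip{\zeta,\nabla_Xe}=-r^{-1}\ip{\zeta,X-\ip{X,e}e}=r^{-1}\ip{X,e}.\]
So $S$ preserves $D$, where it equals $r^{-1}P$, and acts on $N/D$ as $r^{-1}$. Setting $u=t/r$ and $p(u)=\det(1+uP|_D)$, we find
\[\det A=(1+u)p(u),\qquad \ip{(\adj A)\zeta,e}=p(u).\]
On each level set of $r$, the tangential part of $(\adj A)\zeta$ is an invariant vector field, hence divergence-free. The radial part $p(t/r)e$ has divergence $r^{-1}(np-up')$. Thus \eqref{eqn:piola} reads
\[np-up'=p+(1+u)p',\qquad\text{i.e.}\qquad(1+2u)p'=(n-1)p.\]
As $p(0)=1$, we conclude that
\[p(u)=(1+2u)^{(n-1)/2}.\]
On the other hand, $p$ is a polynomial of degree at most $\dim D=k-1\leq\frac{n-1}2$. Therefore equality holds, and $\det P|_D\neq0$.
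\end{proof}

For the rest of the section, fix $N$ and $\zeta$ as in Proposition~\ref{prop:half}, and set
\[\p=\{x\in\g\mid x_o\in N+\C e\},\qquad\beta(x)=\ip{\zeta,x_o},\qquad\gamma(x)=\Tr_N\Lambda(x).\]
For $x\in\p$ we have $x_o\equiv\beta(x)e$ modulo $N$. In particular, $\beta|_\p$ and $\p_0=\p\cap\ker\beta$ do not depend on $\zeta$. Notice also that $\p_0/\h=D$ and $\g/\p_0\cong V/N\cong N^*$.

\begin{lemma}\label{lemma:contact}
We have $[\p,\p]\subset\p_0$. For $x\in\p$ and $y\in\g$,
\begin{gather}
\Lambda(x)y_o\equiv[x,y]_o+\beta(x)y_o\mod N,\label{eqn:bott}\\
\gamma(x)=-\Tr(\ad x|_{\g/\p})-k\beta(x).\label{eqn:gamma}
\end{gather}
Moreover, the kernel $\lie l$ of the skew form $\beta([\cdot,\cdot])$ satisfies $\lie l\cap\ker\beta=\h$ and $\dim\lie l=\dim\h+1$.
\end{lemma}
\begin{proof}
Equation \eqref{eqn:bott} follows from \eqref{eqn:structure}, because $\Lambda(y)x_o\equiv\beta(x)\Lambda(y)e$. If $y$ also lies in $\p$, then $\Lambda(x)y_o$ and $\beta(x)y_o$ are both congruent to $\beta(x)\beta(y)e$, so $[x,y]\in\p_0$. Taking the trace of \eqref{eqn:bott} on $V/N$ gives \eqref{eqn:gamma}.

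The skew form descends to $\m$, since $\beta$ is $\h$-invariant. For $x\in\p_0$ and $y\in\g$ we have $\Lambda(y)x_o\in N$, so
\[\beta([y,x])=-\ip{\zeta,\Lambda(x)y_o}=\ip{Px_o,y_o}.\]
As $D^\perp=N+\C e$ and $P|_D$ is invertible, this is a nondegenerate pairing between $D$ and $\g/\p\cong\ker\beta/\p_0$. Hence the form is nondegenerate on $\ker\beta/\h$. Since $n$ is odd, its kernel in $\m$ is a line transverse to this hyperplane.
\end{proof}

\section{The stabilizer of a space of Killing spinors}\label{sec:stabilizer}
In this section we fix a non-zero $G$-invariant space $W$ of Killing spinors with the same constant $\lambda=\pm\frac12$. Let $\s\subset\so(V)$ be the subalgebra that preserves $W$, and $\s'$ the ideal of $\s$ that annihilates $W$. Both are algebraic; $\s$ contains $\Lambda(\g)$, and $\s'$ contains the holonomy algebra. The space
\[V_W=\{v\in V\mid v\cdot W=0\}\]
is null and $\s$-invariant, and it contains the image of $\Ric$ by \eqref{eqn:ricci}.

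\begin{proposition}\label{prop:irreducible}
If $\s$ acts irreducibly on $V$, then one of the cases 2, 3, 4 of Theorem~\ref{thm:main} holds. If in addition $\dim W=1$, then case 2 holds.
\end{proposition}
\begin{proof}
Irreducibility implies that $\s$ is semisimple and $V_W=0$; in particular, $g$ is Einstein. A compact real form of $\s$ preserves a positive definite real form $V_0$ of $V$. The set of $v\in V$ with $\dim\s v\geq n$ is Zariski open and contains $e$, so it meets $V_0$. Hence the corresponding compact group acts transitively on the unit sphere of $V_0$.

By the theorem of Montgomery, Samelson and Borel (see \cite[7.13]{Besse}), the compact connected linear groups that are transitive on a sphere are
\[\mathrm{SO}(m),\ \mathrm U(m),\ \mathrm{SU}(m),\ \mathrm{Sp}(m),\ \mathrm{Sp}(m)\mathrm U(1),\ \mathrm{Sp}(m)\mathrm{Sp}(1),\ \mathrm G_2,\ \mathrm{Spin}(7),\ \mathrm{Spin}(9).\]
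Keeping those with irreducible complexification, we see that $\s$ is one of $\so(V)$, $\lie{sp}(2m,\C)\oplus\Sl(2,\C)$, $\lie{spin}(9)$, $\g_2$, $\lie{spin}(7)$. The last two give case 2.

None of the first three fixes a non-zero spinor. This is clear for $\so(V)$. The other two are the isotropy algebras of the quaternionic projective space and the Cayley plane, so their Casimir operators act on spinors as non-zero scalars \cite[Lemma 2.2]{Parthasarathy}. Thus in these three cases $\s'$ is a proper ideal of $\s$. This excludes $\dim W=1$, because a semisimple Lie algebra acts trivially on a line.

If $\s'=0$, the cone is flat and we are in case 4. If $\s'=\lie{sp}(2m,\C)$, we are in case 3; this includes both ideals of $\so(4,\C)$. It remains to consider $\s'=\Sl(2,\C)$ with $m\geq2$. Then $V$ is an orthogonal sum $V_1\oplus V_2$ of faithful $\s'$-modules. The symmetries of the curvature give $R(V_1,V_2)=0$ and $R(V_i,V_i)V_j=0$ for $i\neq j$, so again $R=0$.
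\end{proof}

\begin{proposition}\label{prop:reducible}
If $\s$ acts reducibly on $V$, there is a parallel null subspace $N\neq0$ such that $\gamma=\Tr_N\Lambda$ vanishes on $[\g,\g]$.
\end{proposition}
\begin{proof}
By \eqref{eqn:structure}, the condition on $\gamma$ amounts to $\Tr_NR=0$. Suppose first that $V_W\neq0$. By Proposition~\ref{prop:half}, $N=V_W$ has half the dimension of $V$, so $W$ is the line of pure spinors of $N$. The annihilator of this line is trace-free on $N$, and we are done. We may therefore assume that $V_W=0$, so that the cone is Ricci-flat.

Let $\pi$ be a symmetric endomorphism of $V$ commuting with $\Lambda(\g)$. Then $\pi\Lambda(x)$ is skew-symmetric, so $\ip{\pi e,x_o}=0$ for all $x$. Thus $e$ is an eigenvector of $\pi$, and $\pi x_o=\Lambda(x)\pi e$ shows that $\pi$ is a scalar. Hence no non-trivial $\s$-invariant subspace is nondegenerate. It follows that a minimal non-zero $\s$-invariant subspace $N$ is null. By Proposition~\ref{prop:half}, $N=N^\perp$.

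There is nothing to prove if $\s'$ is trace-free on $N$, so assume it is not. The image of $\s$ in $\lie{gl}(N)$ is irreducible, hence reductive with scalar centre. The image of the ideal $\s'$ must then contain the identity. Taking a semisimple part, we find $Z\in\s'$ with eigenvalue $1$ on $N$ and $-1$ on a null complement $N'$. Accordingly,
\[\s=\s_0\oplus\s_1,\qquad\s_0\subset\lie{gl}(N),\qquad\s_1=[Z,\s_1]\subset\Lambda^2N\cap\s'.\]

We claim that $\s_1=0$. Choose a positive definite Hermitian product on $N$ such that $\s_0$ is closed under taking adjoints. It induces Hermitian products on $V=N\oplus N'$, on $\so(V)$ and on the spinor module, and taking adjoints interchanges $\Lambda^2N$ and $\Lambda^2N'$. Let $\{\tau_a\}$ be an orthonormal basis of $\s_1$. Then $C=\sum[\tau_a^*,\tau_a]$ lies in $\lie{gl}(N)$ and commutes with $\s_0$, so it is a multiple of $Z$ by Schur's lemma. For $\psi\in W$ we get
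\[0=(C\psi,\psi)=\sum_a\bigl(|\tau_a\psi|^2-|\tau_a^*\psi|^2\bigr)=-\sum_a|\tau_a^*\psi|^2.\]
Thus $\tau_a^*$ lies in $\s$. No non-zero element of $\Lambda^2N'$ preserves $N$, and the claim follows.

Consequently, $N'$ is also parallel. For $X,U\in N$ and $Y\in V$, the Bianchi identity and \eqref{eqn:flat} give $R(U,Y)X=R(X,Y)U$. Taking the trace in $U$, we obtain $\Tr_NR(X,Y)=\Ric(X,Y)=0$. The same argument applies to $X\in N'$, and $\Tr_{N'}R=-\Tr_NR$. Therefore $\Tr_NR=0$.
\end{proof}

\section{Proof of the classification}\label{sec:proof}
In this section we assume that $N\neq0$ is a parallel null subspace with $\gamma([\g,\g])=0$, and we show that $M$ is a flag model. We use the notation of Section~\ref{sec:null}. We determine first the group, then the isotropy, and finally the metric.

\begin{lemma}\label{lemma:semisimple}
The Lie algebra $\g'=[\g,\g]$ is semisimple, and $\g'+\h=\g$. For any choice of $\zeta$, the $\kappa$-dual of $\beta|_{\g'}$ is a semisimple element.
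\end{lemma}
\begin{proof}
Let $\lie a\subset\g'$ be an abelian ideal of $\g$. For $x\in\lie a\cap\p$, the operator $\ad x$ is nilpotent and $\gamma(x)=0$, so $\beta(x)=0$ by \eqref{eqn:gamma}. This means that the class of $e$ in $V/N\cong N^*$ does not belong to the image of $\lie a$. By complete reducibility, we can choose the $\h$-invariant vector $\zeta$ so that $\beta(\lie a)=0$. For this choice $\beta([\lie a,\g])=0$, and Lemma~\ref{lemma:contact} gives $\lie a\subset\h$. Hence $\lie a=0$.

Applying this to the centre of the nilpotent ideal $[\g,\operatorname{rad}\g]$, we see that $\g$ is reductive. Now let $\zeta$ be arbitrary, and let $B\in\g'$ be dual to $\beta|_{\g'}$. Then $\lie l'=\lie l\cap\g'$ is the centralizer of $B$, and $B\neq0$ because $n>1$.

The nilpotent part of $B$ is central in $\lie l'$ and orthogonal to $B$. So it is a central nilpotent element of $\lie l'\cap\ker\beta=\h\cap\g'$. This subalgebra is reductive in $\g$, being an ideal of $\h$; hence $B$ is semisimple. Then $\kappa$ is nondegenerate on $\lie l'$, so $\beta(\lie l')\neq0$ and $\lie l=\lie l'+\h$. As $\lie l$ contains the centre of $\g$, we obtain $\g=\g'+\h$.
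\end{proof}

The orbits of $[G,G]$ are therefore open, so this group is transitive. The resulting presentation of $M$ is again admissible. From now on we assume that $\g$ is semisimple, and in particular that $\gamma=0$.

\begin{lemma}\label{lemma:parabolic}
For any choice of $\zeta$, the subalgebra $\p$ is parabolic with Levi factor $\lie l$, the form $\beta$ is given by \eqref{eqn:beta}, and $\h=\lie l\cap\ker\beta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:contact}, $\p$ is isotropic for $\beta([\cdot,\cdot])$. Its dimension is $\dim\h+k=\frac12(\dim\g+\dim\lie l)$, so it is maximal isotropic and contains $\lie l$. By Lemma~\ref{lemma:semisimple}, $\lie l$ is the centralizer of a semisimple element, so it contains a Cartan subalgebra $\lie t$, and $\beta$ vanishes on all root spaces.

For each root $\alpha$ which is not a root of $\lie l$, maximal isotropy implies that $\p$ contains exactly one of $\g_{\pm\alpha}$. Thus $\p=\lie l\oplus\uu$ is parabolic. Finally, \eqref{eqn:gamma} gives $k\beta(x)=\Tr(\ad x|_\uu)$ for $x\in\p$.
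\end{proof}

To compute the metric we will need a fact about roots.

\begin{lemma}\label{lemma:roots}
If $\alpha$ is a root of $\uu$, then $\alpha+2\beta$ is neither zero nor a root.
\end{lemma}
\begin{proof}
It is non-zero because $(\alpha,\beta)>0$. Suppose that $\alpha'=\alpha+2\beta$ is a root. Since $(\alpha,\alpha')>0$, the two roots belong to the same simple factor, and $2\beta$ lies in its root lattice. Normalize the short roots of this factor to have square length $2$, so that the lattice is even. Then
\[|\alpha'|^2=|\alpha|^2+2(\alpha,2\beta)+|2\beta|^2\geq2+2+2.\]
So the factor is $\g_2$, and $2\beta$ is a short root, with coroot $\xi$. The positive eigenvalues of $\ad\xi$ are then $1,1,2,3,3$. This gives $k=6$ and $\Tr(\ad\xi|_\uu)=10$, contradicting \eqref{eqn:beta}.
\end{proof}

\begin{proposition}\label{prop:metric}
The space $(M,g)$ is a flag model.
\end{proposition}
\begin{proof}
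Identify $v\in N$ with the form $y\mapsto\ip{v,y_o}$, so that $N$ becomes the annihilator of $\p_0$ in $\g^*$. For $x\in\p$, set $x\cdot v=\Lambda(x)v-\beta(x)v$. By \eqref{eqn:bott},
\begin{equation}\label{eqn:module}
(x\cdot v)(y)=-v([x,y])-2\beta(x)v(y).
\end{equation}
So $N$ is a $\p$-module, isomorphic via $\kappa$ to $\C\xi\oplus\uu$ twisted by the character $-2\beta$. In particular, $\lie t$ acts semisimply on $N$, with weights $-2\beta$ and $\alpha-2\beta$, where $\alpha$ ranges over the roots of $\uu$.

The map $c\colon\p\to N$, $c(x)=x_o-\beta(x)e$, satisfies $c(x)(y)=g(x,y)$ and vanishes on $\h$. By \eqref{eqn:structure}, it is a cocycle:
\[x\cdot c(y)-y\cdot c(x)=c([x,y]).\]
It follows that $c(\xi)$ is $\h$-invariant. We can therefore write $c(\xi)=\xi\cdot v+\eta$, with $v,\eta\in N$ invariant under $\h$ and $\xi\cdot\eta=0$. The cocycle $c'(x)=c(x)-x\cdot v$ equals $\beta\otimes\eta$ on $\lie l$. For $a\in\lie t$ and $x\in\g_\alpha\subset\uu$, the cocycle condition becomes
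\[a\cdot c'(x)-\alpha(a)c'(x)=\beta(a)\,x\cdot\eta.\]
The right-hand side has weight $\alpha$, whereas the left-hand side has no component of that weight. So both sides vanish. Then $c'(x)$ has weight $\alpha$, which is not a weight of $N$ by Lemma~\ref{lemma:roots}. We conclude that
\begin{equation}\label{eqn:cocycle}
c(x)=x\cdot v+\beta(x)\eta,\qquad x\cdot\eta=0,\qquad x\in\p.
\end{equation}

By \eqref{eqn:module}, we have $\eta(\xi)=0$ and $-1=c(\xi)(\xi)=-2v(\xi)$. Since $\xi_o\equiv e$ modulo $N$, this means that $\ip{2v,e}=1$. We now replace $\zeta$ by $2v$. This may change $\lie l$, $\lie t$ and $\xi$, but not $\p$ or $\beta|_\p$, so \eqref{eqn:cocycle} remains valid. It now reads
\[g(x,y)=-\tfrac12\beta([x,y])-\beta(x)\beta(y)+\beta(x)\eta(y),\qquad x\in\p,\ y\in\g.\]
Moreover $\eta$ has weight zero in $N$. If it is non-zero, it is therefore $\kappa$-dual to an $\h$-invariant root vector with root $2\beta$. Thus $g$ has the form considered in Lemma~\ref{lemma:model}. If $\eta\neq0$, a root vector $y\in\g_{-2\beta}$ also commutes with $\h$, and $\gamma(y)=k\,\eta(y)\neq0$, which is absurd. Hence $\eta=0$ and $g=g_0+h$, with $h(\p,\g)=0$.

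It remains to consider the real structure. The subspace $N\cap\sigma(N)$ is parallel and null, so by Proposition~\ref{prop:half} it is either $N$ or $0$. In the first case, the initial $\zeta$ and then $v$ can be chosen to be real. So $\p$, $\lie l$ and $h$ are real, and $M$ is a hyperbolic flag model.

In the second case $V=N\oplus\sigma(N)$, and we write $e=v+\sigma(v)$ with $v\in N$. The vector $\Lambda(x)v$ is the component of $x_o$ in $N$, which equals $c(x)+\beta(x)v$ for $x\in\p$. So \eqref{eqn:cocycle} holds with this $v$ and $\eta=0$, and we can take $\zeta=2v$. Then $\beta(y)=\ip{v-\sigma(v),y_o}$ is imaginary on real vectors. Consequently $\sigma(\xi)=-\xi$ and $\sigma(\uu)=\uu^-$. The form $g_0$ is real, hence so is $h$, and $M$ is an elliptic flag model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $g$ so that $\lambda=\pm\frac12$, and let $W$ be the span of the $G$-orbit of the given spinor. If $\s$ is irreducible, apply Proposition~\ref{prop:irreducible}. Otherwise, Proposition~\ref{prop:reducible} shows that the assumption of this section is satisfied, and case 1 holds by Lemma~\ref{lemma:semisimple} and Proposition~\ref{prop:metric}.
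\end{proof}

\section{Unimodular Lie groups and non-Einstein examples}\label{sec:groups}
In this section we draw some consequences. The first is immediate from Theorem~\ref{thm:main} and Proposition~\ref{prop:existence}.

\begin{corollary}
Let an admissible homogeneous space of signature $(p,q)$ have a non-parallel Killing spinor, not necessarily invariant. If $|p-q|\neq1$, the metric is Einstein. If $p+q$ is even and different from $6$, it has constant curvature.
\end{corollary}

The exception $|p-q|=1$ occurs in every odd dimension.

\begin{example}\label{ex:hyperbolic}
For $k\geq2$, the proper parabolic subalgebras of $\so(k,1)$ give flag models locally isomorphic to $\mathrm{SO}_0(k,1)/\mathrm{SO}(k-1)$, the unit tangent bundle of hyperbolic space. Set $w=\frac k{k-1}$. There are bases $\{x_i\}$ of $\uu$ and $\{y_i\}$ of $\uu^-$ with
\[[\xi,x_i]=wx_i,\qquad[\xi,y_i]=-wy_i,\qquad[x_i,y_j]\equiv-2\delta_{ij}\xi\mod\h,\]
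such that for each $t\in\R$ the non-zero products
\[g_t(\xi,\xi)=-1,\qquad g_t(x_i,y_i)=1,\qquad g_t(y_i,y_i)=t\]
define a flag model. The formula for the Ricci tensor of a homogeneous space \cite[7.38]{Besse} gives
\[\Ric_{g_t}(y_1,y_1)=\bigl(\tfrac12w^2-2\bigr)t+\tfrac32w^2t=(n-1)t+2(w^2-k)t.\]
The scalar curvature is $n(n-1)$ because $\lambda=\pm\frac12$, and $w^2\neq k$. So $g_t$ is not Einstein for $t\neq0$.

The isotropy representation factors through $\mathrm{SL}(k,\R)\subset\mathrm{Spin}(k,k)$, which fixes the pure spinor. Hence the spin structure and the Killing spinor are invariant under $\mathrm{SO}_0(k,1)$. They descend, together with $g_t$, to the unit tangent bundle of any closed oriented hyperbolic $k$-manifold.
\end{example}

We now return to the setting of \cite{CRS}.

\begin{corollary}\label{cor:groups}
Let a unimodular Lie group have a left-invariant metric, of any signature, with a left-invariant non-parallel Killing spinor. Then one of the following holds:
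\begin{enumerate}
\item the Lie algebra is $\lie{su}(2)$ or $\Sl(2,\R)$, and the metric is a multiple of $\kappa+t\,\kappa(x,\cdot)\otimes\kappa(x,\cdot)$, with $x$ nilpotent and $t\in\R$;
\item the Lie algebra is semisimple of dimension $6$, and the metric is Einstein;
\item the Lie algebra is solvable of dimension $6$ or $7$, and the metric is Einstein.
\end{enumerate}
All the metrics in the first item carry such a spinor.
\end{corollary}
\begin{proof}
A flag model with $\h=0$ has $\lie l=\C\xi$, so $\g=\Sl(2,\C)$ and $g_0=-\frac18\kappa$. This gives the first item and its converse. In the remaining case of Theorem~\ref{thm:main}, the dimension is $6$ or $7$ and the metric is Einstein with non-zero constant.

On a unimodular Lie algebra, the differential of the scalar curvature as a function of the metric is $-\ip{\Ric,\cdot}$. Since the scalar curvature is invariant under automorphisms, every derivation is trace-free in our situation (see \cite[Theorem 4.1]{ContiRossi}, \cite[Proposition 3.1]{Tibssirte}).

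Suppose that the Lie algebra is neither solvable nor semisimple. Its radical $\lie r$ is then unimodular, of dimension between $1$ and $4$. By the lists reproduced in \cite{CRS}, $\lie r$ has an abelian ideal of codimension one, or it is one of $\lie d_4$, $\lie d'_{4,0}$, which are graded with degrees $0,1,1,2$. In all cases $\lie r$ has a derivation of non-zero trace.

Choose a maximal reductive subgroup of the automorphism group of $\lie r$ whose Lie algebra contains the image of a Levi factor. The trace does not vanish on the centre of this Lie algebra. So there is a derivation of $\lie r$ with non-zero trace that commutes with the Levi factor. Extending it by zero gives a contradiction. Finally, there is no semisimple Lie algebra of dimension $7$.
\end{proof}

The second item is realized by the nearly K\"ahler metric on $\mathrm{SU}(2)\times\mathrm{SU}(2)$. We do not decide here which solvable Lie algebras occur in the third.

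\begin{corollary}
Let $(\phi,\psi,A,\lambda)$ be a left-invariant real harmful structure with $A=a\operatorname{Id}$ on a unimodular Lie group of dimension $n\neq3,6,7$. Then $a^2+4\lambda^2=0$.
\end{corollary}
\begin{proof}
Let $w^2=\frac14a^2+\lambda^2$. By \cite[Proposition 2.10]{CRS}, $2w\phi$ is a sum of left-invariant solutions of the Killing equation with constants $w$ and $-w$. By Corollary~\ref{cor:groups}, $w=0$.
\end{proof}

\begin{remark}\label{rem:correction}
The metrics on $\Sl(2,\R)$ with $t\neq0$ and $x\neq0$ are not Einstein, by Example~\ref{ex:hyperbolic}. They are known in physics as null warped anti-de Sitter metrics (see \cite{GPS} for three-dimensional metrics with a Killing spinor of this type), but they are missing from \cite[Theorem 4.3]{CRS}. In the notation of that proof, take signature $(2,1)$ and the spinor $u_0+u_1$. Both equations then reduce to $k_j^1=h_j$ and $k_j^2=-k_j^3$, which leaves the solutions $k_2^1=h_2=-k_3^1=-h_3$. The list of Lie algebras is not affected.
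\end{remark}

\begin{remark}\label{rem:sharp}
Both conditions in the definition of an admissible space are needed. Hyperbolic space is a non-unimodular solvable group, and by Lie's theorem it has an invariant line of Killing spinors in every dimension; see \cite{CRSsolv} for other solvable examples.

For the isotropy, let $n\geq4$, and let $\lie n$ be the nilradical of the stabilizer of a null plane $N\subset\R^{2,n-1}$. The unimodular Lie algebra $\Sl(2,\R)\ltimes\lie n$ has an open orbit on the unit quadric, and it fixes the spinors annihilated by $N$. So invariant non-parallel Killing spinors exist in every dimension $n\geq4$ when the isotropy is not required to be reductive.
\end{remark}

\end{document}
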